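\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Univ}{\mathcal{D}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

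\title{Quadratic equations for hyperk\"ahler manifolds of $\mathrm{K3}^{[n]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study polarized hyperk\"ahler manifolds of $\Kn$-type and divisibility one. We prove that a general one is projectively normal if the polarization has square at least $4n$, and that its ideal is generated by quadrics if the square is at least $4n+4$. Projective normality always fails when the square is at most $n$, so the order of growth of these bounds is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the projective equations of hyperk\"ahler manifolds obtained by deforming Hilbert schemes of points on K3 surfaces. We work over $\C$.

Recall that a hyperk\"ahler manifold $X$ is of {\em $\Kn$-type} if it is a deformation of the Hilbert scheme $S^{[n]}$ of $n\ge 2$ points on a K3 surface $S$. It has dimension $2n$, and $H^2(X,\Z)$ carries the Beauville--Bogomolov form $q$ \cite{Beauville}. A polarization is a primitive ample line bundle $L$. It has a {\em square} $q(L)=2d$ and a {\em divisibility}, the positive generator of $q(L,H^2(X,\Z))$. Polarizations of divisibility one exist for all $n\ge2$ and $d\ge1$, and the corresponding pairs $(X,L)$ form an irreducible moduli space $\CM_{n,d}$ of dimension $20$, see \cite[Theorem 3.5]{Debarre}. We call $(X,L)$ {\em projectively normal} if the ring
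$$
R(X,L)=\bigoplus_{m\ge 0}H^0(X,L^{m})
$$
is generated in degree one. In this case $L$ is very ample and $R(X,L)$ is the homogeneous coordinate ring of $X$.

By the work of Saint-Donat \cite{SD}, a general polarized K3 surface of degree $2d$ is projectively normal for $d\ge 2$, and its ideal is generated by quadrics for $d\ge 4$. Extending these results to higher dimension is an open problem, discussed in the introductions of \cite{AP} and \cite{ROS}. The theorems of Ein--Lazarsfeld \cite{EL} and Pareschi \cite{Pareschi} on adjoint bundles apply to classes $kG+N$ with $G$ very ample, $N$ nef and $k$ no smaller than $2n$. Such classes have square at least $8n^2$. Mukherjee and Raychaudhury \cite{MR} treat multiples of a globally generated ample bundle. Agostini and Park \cite{AP} prove that $S^{[n]}$ is projectively normal in the Pl\"ucker embedding given by a sufficiently ample bundle on $S$, without an effective bound. R\'ios Ortiz, Rojas and Song \cite{ROS} prove projective normality for general members of $\CM_{2,2}$ and $\CM_{2,3}$.

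Our main result covers all dimensions, with a bound linear in $n$.

\begin{theorem}\label{thm: main}
Let $n\ge 2$.
\begin{enumerate}
\item If $d\ge 2n$, then a general $(X,L)\in\CM_{n,d}$ is projectively normal.
\item If $d\ge 2n+2$, then the homogeneous ideal of a general $(X,L)\in\CM_{n,d}$ is generated by quadrics, and $R(X,L)$ is a Koszul algebra for very general $(X,L)$.
\end{enumerate}
\end{theorem}

Setting $n=1$ in these inequalities gives exactly the bounds of Saint-Donat. A count of sections shows that no bound of smaller order in $n$ is possible.

\begin{theorem}\label{thm: lower}
Let $L$ be an ample line bundle of square $2d$ on a hyperk\"ahler manifold $X$ of $\Kn$-type. If $d\le n/2$, then $(X,L)$ is not projectively normal.
\end{theorem}

For $n=2$ the two theorems leave only $d=2,3$, which are the cases treated in \cite{ROS}.

\begin{corollary}
A general member of $\CM_{2,d}$ is projectively normal if and only if $d\ge 2$.
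\end{corollary}

The proof of Theorem \ref{thm: main} begins by degenerating $X$ to the symmetric power of a K3 surface, and this surface to a K3 carpet, which is a double structure on a rational normal scroll. For a vector space $V$ and a graded algebra $R$ we write
$$
\Gamma^nV=(V^{\otimes n})^{\SG_n},\qquad \Gamma^nR=\bigoplus_{m\ge0}\Gamma^n(R_m),
$$
where tensors are multiplied place by place. Let $A(a,b)$ be the homogeneous coordinate ring of the carpet on the scroll of type $(a,b)$. In Section \ref{sec: degeneration} we reduce Theorem \ref{thm: main} to the following statement.

\begin{theorem}\label{thm: carpet}
Let $n\ge 1$. The algebra $\Gamma^nA(a,b)$ is generated in degree one if $a,b\ge n$, and it is Koszul if $a,b\ge n+1$.
\end{theorem}

We prove Theorem \ref{thm: carpet} in Section \ref{sec: trailing} by passing to the trailing terms of symmetric tensors. Trailing terms were used to prove surjectivity of multiplication maps on Hilbert schemes of $\C^2$ by Cavey \cite{Cavey}, and on nested Hilbert schemes by Cavey, Gorsky, Oblomkov and Turner \cite{CGOT}. In our setting a trailing term is a section of a line bundle on a chain of correspondences between the spaces $\P^r\times\P^{n-r}$.

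The linear bound comes from Section \ref{sec: sections}, where we bound the regularity of these correspondences. We reduce that problem to a vanishing theorem for bigraded Koszul modules, proved by Raicu and Sam \cite{RS} in their work on Green's conjecture.

The range $n/2<d<2n$ remains open in general. We also do not treat higher syzygies, or the analogue of Theorem \ref{thm: main} for larger divisibility.

\section{Degeneration to symmetric powers}\label{sec: degeneration}

In this section we compare the rings $R(X,L)$ and $\Gamma^nA(a,b)$.

\subsection{Graded algebras}

A {\em graded algebra} is an associative algebra $R=\bigoplus_{m\ge 0}R_m$ with $R_0=\C$ and $\dim R_m<\infty$. It need not be commutative. Put
$$
\tau_{p,m}(R)=\dim\Tor^R_p(\C,\C)_m .
$$
This is the dimension of the $p$-th homology of the {\em bar complex} in degree $m$. The $p$-th term of that complex is
\begin{equation}\label{eq: bar}
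\bigoplus_{m_1+\dots+m_p=m,\ m_i\ge 1}R_{m_1}\otimes\cdots\otimes R_{m_p},
\end{equation}
and the differential is the alternating sum of the products of adjacent factors.

The algebra $R$ is generated in degree one if and only if $\tau_{1,m}(R)=0$ for $m>1$. Its relations are then generated by quadrics if and only if $\tau_{2,m}(R)=0$ for $m>2$. It is {\em Koszul} if $\tau_{p,m}(R)=0$ for all $m\ne p$. See \cite[Chapters 1 and 2]{PP} for these facts. By \eqref{eq: bar}, the number $\tau_{p,m}$ is upper semicontinuous in any family of graded algebras in which $R_1,\dots,R_m$ form vector bundles.

\begin{definition}
We write $R\preceq R'$ if $\tau_{p,m}(R)\le\tau_{p,m}(R')$ for all $p$ and $m$.
\end{definition}

\subsection{K3 carpets}

Let $U_\alpha=\C[x_0,x_1]_\alpha$ and $W_\beta=\C[y_0,y_1]_\beta$ be the spaces of binary forms of degrees $\alpha$ and $\beta$. Consider the bigraded ring
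$$
T=\C[x_0,x_1,y_0,y_1]/(F),\qquad F=(x_0y_1-x_1y_0)^2 .
$$
Its component $T_{\alpha,\beta}$ is a quotient of $U_\alpha\otimes W_\beta$, with $T_{\alpha,0}=U_\alpha$ and $T_{0,\beta}=W_\beta$.

\begin{definition}
For $a,b\ge 1$ we set
$$
A(a,b)=\bigoplus_{i,j\ge 0}A_{i,j},\qquad A_{i,j}=T_{ia,jb},
$$
where $A_{i,j}$ has degree $i+j$.
\end{definition}

This algebra is generated in degree one. A {\em K3 carpet} is a double structure on a smooth rational normal surface scroll with trivial dualizing sheaf and $h^1(\CO)=0$. The next lemma is known, see \cite{GP,ES}, and we recall the argument.

\begin{lemma}\label{lem: carpet}
The ring $A=A(a,b)$ is Cohen--Macaulay of dimension $3$ with graded canonical module $A$. The scheme $\Proj\, A\subset\P^{a+b+1}$ is a K3 carpet on the scroll of type $(a,b)$.
\end{lemma}

\begin{proof}
The ring $J=\bigoplus_{i,j}U_{ia}\otimes W_{jb}$ is a tensor product of two Veronese rings. It is a Cohen--Macaulay domain of dimension $4$ with canonical module $\omega_J=\bigoplus_{i,j}U_{ia-2}\otimes W_{jb-2}$. Multiplication by $F$ gives an exact sequence $0\to\omega_J\to J\to A\to 0$. Hence $A$ is Cohen--Macaulay of dimension $3$, and applying $\mathrm{Hom}_J(-,\omega_J)$ gives $\omega_A\simeq A$. In particular, $\Proj\,A$ has trivial dualizing sheaf and $h^1(\CO)=0$.

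Setting $y=x$ maps $A$ onto the coordinate ring $\bigoplus_{i,j\ge0}U_{ia+jb}$ of the scroll. The kernel has square zero and is isomorphic to $\bigoplus_{i,j\ge 1}U_{ia+jb-2}$, the canonical module of the scroll. So $\Proj\,A$ is a double structure on the scroll.
\end{proof}

Ciliberto, Lopez and Miranda \cite{CLM} studied the {\em prime component} of the Hilbert scheme of $\P^{d+1}$. Its very general point is a smooth K3 surface of degree $2d$ whose Picard group is generated by the hyperplane class. We need the following case of a theorem of Gallego and Purnaprajna.

\begin{theorem}[{\cite[Theorem 4.4]{GP}}]\label{thm: GP}
For $d\ge 4$, the K3 carpet on the scroll of type $(\lfloor d/2\rfloor,\lceil d/2\rceil)$ lies in the closure of the locus of smooth K3 surfaces in the prime component.
\end{theorem}

\subsection{Smoothing}

\begin{proposition}\label{prop: smoothing}
Let $n\ge 2$, $d\ge 4$, $a=\lfloor d/2\rfloor$ and $b=\lceil d/2\rceil$. Then there is a pair $(X,L)\in\CM_{n,d}$ with $R(X,L)\preceq\Gamma^nA(a,b)$.
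\end{proposition}

\begin{proof}
By Theorem \ref{thm: GP}, the carpet is a fiber of a flat family in $\P^{d+1}$ over a smooth connected curve, whose other fibers are smooth K3 surfaces with primitive hyperplane class. By Lemma \ref{lem: carpet}, the section ring of the carpet is $A(a,b)$, and $\CO(m)$ has no higher cohomology on it for $m\ge 1$. The same vanishing holds on the smooth fibers. So the graded pieces of the section rings form vector bundles on the curve, and this remains true after applying $\Gamma^n$. By semicontinuity, a very general fiber $(S,H)$ satisfies
$$
\Gamma^nR(S,H)\preceq\Gamma^nA(a,b).
$$

The bundle $H^{\boxtimes n}$ descends to an ample line bundle on $S^n/\SG_n$. Let $L_0$ be its pullback to $X_0=S^{[n]}$. The Hilbert--Chow morphism is birational onto a normal variety, so
$$
R(X_0,L_0)=\Gamma^nR(S,H).
$$
The class of $L_0$ is the image of $H$ under the isometric embedding $H^2(S,\Z)\subset H^2(X_0,\Z)$ of \cite{Beauville}. Since $H$ is primitive and $H^2(S,\Z)$ is unimodular, $L_0$ has square $2d$ and divisibility one. It is big and nef, so $H^i(X_0,L_0^m)=0$ for $i,m\ge 1$ by Kawamata--Viehweg vanishing.

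Let $(X_t,L_t)$ be the universal deformation of $(X_0,L_0)$. Its base is a ball of dimension $20$, see \cite[Section 1]{Huybrechts}. For each $m$, the bundles $L_t,\dots,L_t^m$ have no higher cohomology outside an analytic subset which does not contain $0$. On its complement their spaces of sections form vector bundles. Therefore
$$
\tau_{p,m}(R(X_t,L_t))\le\tau_{p,m}(R(X_0,L_0))\quad\text{for all }p
$$
on a dense open set. By the local Torelli theorem, $\Pic(X_t)=\Z L_t$ outside a countable union of proper analytic subsets. By Baire's theorem we can choose $t$ satisfying all these conditions for all $m$.

Since $q(L_t)>0$, the manifold $X_t$ is projective by the projectivity criterion of \cite{Huybrechts}. The generator $L_t$ of its Picard group has nonzero sections, so it is ample. We take $(X,L)=(X_t,L_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}, assuming Theorem \ref{thm: carpet}]
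Take $a,b$ as in Proposition \ref{prop: smoothing}. Then $a,b\ge n$ if $d\ge 2n$, and $a,b\ge n+1$ if $d\ge 2n+2$. By Kodaira vanishing and semicontinuity, each inequality
$$
\tau_{p,m}(R(X,L))\le\tau_{p,m}(\Gamma^nA(a,b))
$$
defines a Zariski open subset of $\CM_{n,d}$. This subset is nonempty by Proposition \ref{prop: smoothing}. As $\CM_{n,d}$ is irreducible, all the assertions hold for very general $(X,L)$.

In particular, $L$ is very ample on a nonempty open subset of $\CM_{n,d}$. On this subset $R(X,L)$ is a $(2n+1)$-regular module over $\Sym\, H^0(X,L)$, again by Kodaira vanishing. Its generators therefore have degree at most $2n+1$, and its relations have degree at most $2n+2$. Hence projective normality and generation of the ideal by quadrics follow from finitely many of the inequalities above, and they hold for general $(X,L)$.
\end{proof}

\section{Global sections on correspondences}\label{sec: sections}

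We first fix notation. The space $\Gamma^sV$ is spanned by the tensors $v^{\otimes s}$, and its dual is the space of homogeneous polynomials of degree $s$ on $V$. We identify $(\P^1)^s/\SG_s$ with the space $\P^s$ of effective divisors of degree $s$ on $\P^1$. Then $H^0(\P^s,\CO(\alpha))$ is $\Gamma^sU_\alpha$ or $\Gamma^sW_\alpha$, according to the coordinates used on $\P^1$.

Let $E\subset\P^1\times\P^1$ be the double diagonal $F=0$. Its two projections $x,y:E\to\P^1$ are finite and flat. They induce maps $x,y$ from the scheme $E^{(s)}=E^s/\SG_s$ to $\P^s$, and we write $\CO(\alpha,\beta)=x^*\CO(\alpha)\otimes y^*\CO(\beta)$. The cohomology of this bundle on $E^{(s)}$ is the invariant part of $H^*(E,\CO(\alpha,\beta))^{\otimes s}$.

We have $H^0(E,\CO(\alpha,\beta))=T_{\alpha,\beta}$ for $\alpha,\beta\ge1$, because $H^1(\P^1\times\P^1,\CO(\alpha-2,\beta-2))=0$. Moreover, $\CO_E(\alpha,\beta)$ is an extension of $\CO_{\P^1}(\alpha+\beta)$ by $\CO_{\P^1}(\alpha+\beta-2)$. It follows that
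\begin{equation}\label{eq: cohomology E}
\begin{aligned}
H^0(E^{(s)},\CO(\alpha,\beta))&=\Gamma^sT_{\alpha,\beta}&&\text{if }\alpha,\beta\ge 1,\\
H^i(E^{(s)},\CO(\alpha,\beta))&=0&&\text{if }i\ge 1\text{ and }\alpha+\beta\ge 1.
\end{aligned}
\end{equation}

\begin{definition}
Let $P_r=\P^r\times\P^{n-r}$ for $0\le r\le n$. For $r\ge r'$ and $s=r-r'$ we set
$$
Z_{r,r'}=\P^{r'}\times E^{(s)}\times\P^{n-r},
$$
and we define a finite morphism $\iota:Z_{r,r'}\to P_r\times P_{r'}$ by
$$
\iota(D_2,D_1,D_0)=\bigl(D_2+x(D_1),\ D_0;\ D_2,\ y(D_1)+D_0\bigr).
$$
\end{definition}

On line bundles we have
\begin{equation}\label{eq: pullback}
\iota^*\CO(\alpha,\beta,\alpha',\beta')=\CO(\alpha+\alpha')\boxtimes\CO(\alpha,\beta')\boxtimes\CO(\beta+\beta').
\end{equation}

\begin{definition}
A {\em linear resolution} of a sheaf on a product of $\ell$ projective spaces is a finite resolution whose $i$-th term is a direct sum of bundles $\CO(-e)$, where $e\in\Z_{\ge0}^\ell$ and $|e|=e_1+\dots+e_\ell=i$.
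\end{definition}

\begin{theorem}\label{thm: resolution}
The map $\iota$ is a closed embedding. If $\CI$ is the ideal sheaf of its image, then $\CI(s+1,s+1,s+1,s+1)$ has a linear resolution.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Restriction maps}

\begin{lemma}\label{lem: divisors}
Let $\alpha,l,s\ge 0$ and $\alpha'\ge s$. Then the map
$$
\Gamma^{s+l}U_\alpha\otimes\Gamma^{l}U_{\alpha'}\to\Gamma^sU_\alpha\otimes\Gamma^lU_{\alpha+\alpha'},\qquad u^{\otimes(s+l)}\otimes (u')^{\otimes l}\mapsto u^{\otimes s}\otimes(uu')^{\otimes l}
$$
is surjective.
\end{lemma}

\begin{proof}
A functional which kills the image is a polynomial $\Phi(u,w)$ of bidegree $(s,l)$ with $\Phi(u,uu')=0$ for all $u,u'$. Fix $w\in U_{\alpha+\alpha'}$ with distinct roots. Up to scalars it has $\binom{\alpha+\alpha'}{\alpha}$ divisors of degree $\alpha$, and $\Phi(-,w)$ vanishes at all of them.

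For each set $I$ of $\alpha'$ roots of $w$, the polynomial $u\mapsto\prod_{p\in I}u(p)$ is nonzero at exactly one of these divisors, namely the one which vanishes at the other $\alpha$ roots. So the divisors impose independent conditions on forms of degree $\alpha'$ on $U_\alpha$. The space of such forms also has dimension $\binom{\alpha+\alpha'}{\alpha}$. Hence no nonzero form of degree $\alpha'$, or of smaller degree, vanishes at all the divisors. Thus $\Phi(-,w)=0$ for general $w$, and $\Phi=0$.
\end{proof}

The corresponding statement for $E^{(s)}$ uses the following result of Raicu and Sam. Let $V_1,V_2$ be vector spaces of dimension $s+1\ge 2$, and put $\Sigma_{\alpha,\beta}=\Sym^\alpha V_1\otimes\Sym^\beta V_2$. The Koszul differential
$$
\delta:V_1\otimes V_2\otimes\Sigma_{\alpha-1,\beta-1}\to(V_1\otimes\Sigma_{\alpha-1,\beta})\oplus(V_2\otimes\Sigma_{\alpha,\beta-1})
$$
sends $v_1\otimes v_2\otimes f$ to $(v_1\otimes v_2f,-v_2\otimes v_1f)$. Its composition with the multiplication map to $\Sigma_{\alpha,\beta}$ is zero.

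\begin{theorem}[{\cite[Section 3]{RS}}]\label{thm: RS}
Let $K\subset V_1\otimes V_2$ be a subspace whose annihilator contains no nonzero tensor of rank at most two. Then for $\alpha,\beta\ge s$ the complex
$$
K\otimes\Sigma_{\alpha-1,\beta-1}\xrightarrow{\ \delta\ }(V_1\otimes\Sigma_{\alpha-1,\beta})\oplus(V_2\otimes\Sigma_{\alpha,\beta-1})\longrightarrow\Sigma_{\alpha,\beta}
$$
is exact in the middle.
\end{theorem}

Under these hypotheses, $K\otimes\Sigma_{\alpha-1,\beta-1}$ maps onto the whole image of $\delta$. That is,
\begin{equation}\label{eq: RS}
V_1\otimes V_2\otimes\Sigma_{\alpha-1,\beta-1}=\ker\delta+K\otimes\Sigma_{\alpha-1,\beta-1}.
\end{equation}

\begin{lemma}\label{lem: conormal}
Let $\alpha,\beta\ge s\ge 2$, and put
$$
N_U=(\Gamma^{s-1}U_\alpha\otimes U_\alpha)/\Gamma^sU_\alpha,\qquad N_W=(\Gamma^{s-1}W_\beta\otimes W_\beta)/\Gamma^sW_\beta .
$$
Then multiplication by $F\in U_2\otimes W_2$ induces a surjection
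$$
(\Gamma^{s-1}U_\alpha\otimes U_{\alpha-2})\otimes(\Gamma^{s-1}W_\beta\otimes W_{\beta-2})\to N_U\otimes N_W .
$$
\end{lemma}

\begin{proof}
Set $V_1=U_s^*=H^0(\P^s,\CO(1))$ and $V_2=W_s^*$. The universal divisor $\Univ\subset\P^s\times\P^1$ has class $(1,s)$. It is isomorphic to $\P^{s-1}\times\P^1$, and $H^0(\Univ,\CO(\alpha,e))=\Gamma^{s-1}U_\alpha\otimes U_{\alpha+e}$. We use the connecting maps of the sequences
$$
0\to\CO(\alpha-1,e-s)\to\CO(\alpha,e)\to\CO_{\Univ}(\alpha,e)\to 0,
$$
together with Serre duality on $\P^1$. For $e=0$ and $e=-2$ they give isomorphisms
\begin{align*}
N_U&\simeq U_{s-2}^*\otimes\Sym^{\alpha-1}V_1,\\
\Gamma^{s-1}U_\alpha\otimes U_{\alpha-2}&\simeq\ker\left(V_1\otimes\Sym^{\alpha-1}V_1\to\Sym^\alpha V_1\right).
\end{align*}
Connecting maps commute with multiplication by $h\in U_2$. On the right hand sides, $h$ acts by the transpose $V_1\to U_{s-2}^*$ of the map $h:U_{s-2}\to U_s$.

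The same holds for $W$, and the tensor product of the two kernels is $\ker\delta$. So the map in the lemma is the restriction to $\ker\delta$ of the surjection
$$
F^*\otimes\mathrm{id}:V_1\otimes V_2\otimes\Sigma_{\alpha-1,\beta-1}\to(U_{s-2}\otimes W_{s-2})^*\otimes\Sigma_{\alpha-1,\beta-1}.
$$
The kernel of this surjection is $K\otimes\Sigma_{\alpha-1,\beta-1}$, where $K$ is the annihilator of $F\cdot(U_{s-2}\otimes W_{s-2})$. The lemma now follows from \eqref{eq: RS}, once we check the hypothesis of Theorem \ref{thm: RS}.

We do this as in \cite[Section 4]{RS}. In affine coordinates, a nonzero tensor of rank at most two is $f_1(x)g_1(y)+f_2(x)g_2(y)$, with $f_1,f_2$ linearly independent and $(g_1,g_2)\ne(0,0)$. If it is divisible by $(x-y)^2$, then $f_1g_1+f_2g_2=f_1'g_1+f_2'g_2=0$. The Wronskian of $f_1$ and $f_2$ then vanishes, which is impossible.
\end{proof}

\begin{proposition}\label{prop: E}
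For $\alpha,\beta\ge s\ge0$, the map
$$
\Gamma^sU_\alpha\otimes\Gamma^sW_\beta\to\Gamma^sT_{\alpha,\beta},\qquad u^{\otimes s}\otimes v^{\otimes s}\mapsto(uv)^{\otimes s}
$$
is surjective.
\end{proposition}

\begin{proof}
Let $\Phi$ be a form of degree $s$ on $T_{\alpha,\beta}$ which vanishes on all products $uv$. We show that $\Phi=0$ by induction on $s$. The products span $T_{\alpha,\beta}$, so we may assume $s\ge 2$. Define a functional $\lambda$ on $(\Gamma^{s-1}U_\alpha\otimes U_\alpha)\otimes(\Gamma^{s-1}W_\beta\otimes W_\beta)$ by
$$
\lambda\left(u^{\otimes(s-1)}\otimes u'\otimes v^{\otimes(s-1)}\otimes v'\right)=d\Phi_{uv}(u'v').
$$
Differentiating the identity $\Phi(uv)=0$ shows that this vanishes if $u'=u$ or $v'=v$. So $\lambda$ factors through $N_U\otimes N_W$. It also kills the image of the map in Lemma \ref{lem: conormal}, because $F=0$ in $T$. Hence $\lambda=0$.

Thus all first derivatives of $\Phi$ vanish on the products $uv$. They are zero by induction, and so $\Phi=0$.
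\end{proof}

\begin{example}
Let $s=2$. The space $T_{1,1}$ consists of $2\times 2$ matrices, and the determinant vanishes on the products $uv$. So the map is not surjective for $\alpha=\beta=1$. For $\alpha=\beta=2$ it is an isomorphism between two spaces of dimension $36$.
\end{example}

\begin{corollary}\label{cor: restriction}
If all four entries of $w=(\alpha,\beta,\alpha',\beta')$ are at least $s=r-r'$, then the map $H^0(P_r\times P_{r'},\CO(w))\to H^0(Z_{r,r'},\iota^*\CO(w))$ is surjective.
\end{corollary}

\begin{proof}
By \eqref{eq: cohomology E} and \eqref{eq: pullback}, this map is the composition
\begin{align*}
\Gamma^rU_\alpha\otimes\Gamma^{n-r}W_\beta\otimes\Gamma^{r'}U_{\alpha'}\otimes\Gamma^{n-r'}W_{\beta'}
&\to\Gamma^{r'}U_{\alpha+\alpha'}\otimes\Gamma^sU_\alpha\otimes\Gamma^sW_{\beta'}\otimes\Gamma^{n-r}W_{\beta+\beta'}\\
&\to\Gamma^{r'}U_{\alpha+\alpha'}\otimes\Gamma^sT_{\alpha,\beta'}\otimes\Gamma^{n-r}W_{\beta+\beta'}.
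\end{align*}
The first arrow is surjective by Lemma \ref{lem: divisors}, applied to $U$ with $\alpha'\ge s$ and to $W$ with $\beta\ge s$. The second is surjective by Proposition \ref{prop: E}.
\end{proof}

\subsection{Linear resolutions}

Let $\Pi$ be a product of $\ell$ projective spaces, some of which may be points. For $v\in\Z^\ell$ put
$$
\nu(v)=\sum_{k=1}^{\ell}\max\{0,-v_k-1\}.
$$
By the K\"unneth formula,
\begin{equation}\label{eq: nu}
H^i(\Pi,\CO(v))=0\quad\text{for }i>\nu(v).
\end{equation}
The next lemma is a standard use of Beilinson's resolution of the diagonal \cite{Beilinson}, compare \cite{BES}.

\begin{lemma}\label{lem: linear}
Let $\CG$ be a coherent sheaf on $\Pi$ such that $H^i(\Pi,\CG(v))=0$ whenever $i>\nu(v)$. Then $\CG$ has a linear resolution.
\end{lemma}

\begin{proof}
For $e\in\Z^\ell_{\ge0}$ put $\Omega^e(e)=\Omega^{e_1}(e_1)\boxtimes\cdots\boxtimes\Omega^{e_\ell}(e_\ell)$. For $k\ge1$, the Koszul complex gives a finite resolution of $\Omega^k(k)$ on projective space whose $j$-th term is a sum of copies of $\CO(-1-j)$. Hence $\Omega^e(e)$ has a finite resolution whose $j$-th term is a sum of bundles $\CO(v)$ with $\nu(v)=j$. This resolution is locally split, so it stays exact after tensoring with $\CG$. The hypothesis then gives $H^i(\Pi,\CG\otimes\Omega^e(e))=0$ for all $i\ge 1$.

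The diagonal of $\Pi\times\Pi$ has a resolution with $i$-th term $\bigoplus_{|e|=i}\CO(-e)\boxtimes\Omega^e(e)$. We tensor it with the pullback of $\CG$ from the second factor. This preserves exactness, since the diagonal is flat over that factor. Pushing forward to the first factor, we obtain a resolution of $\CG$ with $i$-th term
\[
\bigoplus_{|e|=i}\CO(-e)\otimes H^0(\Pi,\CG\otimes\Omega^e(e)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: resolution}]
Write $Z=Z_{r,r'}$ and $\Pi=P_r\times P_{r'}$. By Corollary \ref{cor: restriction}, the map $\CO_\Pi\to\iota_*\CO_Z$ is surjective on the sections of all large twists, so it is surjective. Since $\iota$ is finite, it is a closed embedding.

For $w=(\alpha,\beta,\alpha',\beta')$ put $\varepsilon(w)=\sum_{k=1}^4\max\{0,s-w_k\}$. By Lemma \ref{lem: linear}, it suffices to prove that $H^i(\Pi,\CI(w))=0$ for $i>\varepsilon(w)$. For such $i$ we have $H^i(\Pi,\CO(w))=0$ by \eqref{eq: nu}, because $\nu(w)\le\varepsilon(w)$. If $i=1$, then $\varepsilon(w)=0$ and Corollary \ref{cor: restriction} gives the vanishing. For $i\ge 2$ it is enough to show that
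\begin{equation}\label{eq: claim}
j\ge1\ \text{ and }\ H^j(Z,\CO(w))\ne0\quad\Longrightarrow\quad\varepsilon(w)>j .
\end{equation}

Choose a nonzero K\"unneth summand of $H^j$ of the bundle \eqref{eq: pullback}, with degrees $j=j_1+j_2+j_3$ on the three factors. We have $j_2\le\dim E^{(s)}=s$.

If $j_1>0$, then $j_1=r'$ and $\alpha+\alpha'\le-j_1-1$. The entries $\alpha,\alpha'$ then contribute at least $2s+j_1+1$ to $\varepsilon(w)$. In the same way, if $j_3>0$ then $\beta,\beta'$ contribute at least $2s+j_3+1$. So if $j_1+j_3>0$, we get $\varepsilon(w)\ge 2s+j_1+j_3+1>j$.

Otherwise $j=j_2\ge 1$. Then $s\ge1$, and $\alpha+\beta'\le0$ by \eqref{eq: cohomology E}. Hence $\varepsilon(w)\ge2s>j$. This proves \eqref{eq: claim}.
\end{proof}

\section{Trailing terms and the Koszul property}\label{sec: trailing}

\subsection{The algebra of trailing terms}

Fix $n,a,b\ge1$ and write $A=A(a,b)$. We degenerate $\Gamma^nA$ to a noncommutative algebra in which only ordered products survive, as in the theory of PBW bases \cite[Chapter 4]{PP}.

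\begin{definition}
For $t\in\C$, let $A^t$ be the graded vector space $A$ with the product
$$
f*g=t^{ji'}fg,\qquad f\in A_{i,j},\ g\in A_{i',j'},
$$
where $0^0=1$. We set $B=\Gamma^n(A^0)$.
\end{definition}

The exponent $ji'$ is bilinear in the two bidegrees, so this product is associative.

\begin{lemma}\label{lem: twist}
We have $\Gamma^nA\preceq B$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a graded automorphism of a graded algebra $R$. The twist $R^\varphi$ in the sense of Zhang \cite{Zhang} has the product $f\circ g=\varphi^{\deg g}(f)\,g$. The map
$$
f_1\otimes\cdots\otimes f_p\mapsto\bigotimes_{k=1}^p\varphi^{\deg f_{k+1}+\dots+\deg f_p}(f_k)
$$
is an isomorphism from the bar complex of $R^\varphi$ to that of $R$. So $\tau_{p,m}(R^\varphi)=\tau_{p,m}(R)$.

For $t\ne0$, let $\varphi$ be the automorphism of $A$ which acts on $A_{i,j}$ by $t^j$. Multiplying $A_{i,j}$ by $t^{j(j-1)/2}$ gives an isomorphism $A^t\simeq A^\varphi$. Hence $\Gamma^n(A^t)$ is isomorphic to the twist of $\Gamma^nA$ by $\varphi^{\otimes n}$, and $\tau_{p,m}(\Gamma^n(A^t))=\tau_{p,m}(\Gamma^nA)$ for all $t\neq0$. The lemma follows by semicontinuity at $t=0$.
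\end{proof}

We now describe $B$. The space $A_m^{\otimes n}$ is the direct sum of the components
$$
A_{i_1,m-i_1}\otimes\cdots\otimes A_{i_n,m-i_n},\qquad 0\le i_p\le m.
$$
The $\SG_n$-orbit of the index $(i_1,\dots,i_n)$ is recorded by the sequence
$$
\br=(r_1\ge\dots\ge r_m),\qquad r_k=\#\{p: i_p\ge k\}.
$$
Let $B_\br\subset B_m$ be the space of symmetric tensors supported on this orbit. Such a tensor is determined by its component with $i_1\ge\dots\ge i_n$. We call this component the {\em trailing term}, since its vector of $y$-degrees is lexicographically smallest. Put $r_0=n$, $r_{m+1}=0$ and $s_k=r_k-r_{k+1}$. Taking trailing terms gives
\begin{equation}\label{eq: Br}
B_\br\simeq\bigotimes_{k=0}^m\Gamma^{s_k}T_{ka,(m-k)b}.
\end{equation}
For a word $\br\in\{0,\dots,n\}^m$ which is not weakly decreasing, we set $B_\br=0$. We write $\br\br'$ for the concatenation of two words.

\begin{lemma}\label{lem: words}
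We have $B_\br* B_{\br'}\subset B_{\br\br'}$. If $\br\br'$ is weakly decreasing, then the trailing term of a product is the product of the trailing terms, taken place by place in $A$.
\end{lemma}

\begin{proof}
Let $\br$ have length $m$. In $(A^0)^{\otimes n}$, the product of components with indices $(i_p)$ and $(i'_p)$ is zero unless $i_p=m$ for every $p$ with $i'_p>0$. When this condition holds, the product agrees with the one in $A^{\otimes n}$. Its index is $i''_p=i_p+i'_p$, and the associated sequence is $\br\br'$.

Under the same condition we have $i_p=\min\{i''_p,m\}$ and $i'_p=\max\{i''_p-m,0\}$. So each index $(i''_p)$ arises from exactly one pair of indices. If $(i_p'')$ is weakly decreasing, then so are both members of the pair.
\end{proof}

\begin{example}
Let $n=2$, $u,u'\in U_a$ and $v,v'\in W_b$. In $\Gamma^2A$ we have
$$
(u\otimes v+v\otimes u)(u'\otimes v'+v'\otimes u')=(uu'\otimes vv'+vv'\otimes uu')+(uv'\otimes u'v+u'v\otimes uv').
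$$
Both factors lie in $B_{(1)}$, and the two brackets on the right lie in $B_{(1,1)}$ and $B_{(2,0)}$. The product in $B$ keeps only the first bracket. The space $B_{(2,0)}=\Gamma^2T_{a,b}$ receives products only from $B_{(2)}\otimes B_{(0)}$, by the map of Proposition \ref{prop: E}.
\end{example}

\begin{proposition}\label{prop: generation}
If $a,b\ge n$, then $B$ is generated in degree one.
\end{proposition}

\begin{proof}
Let $\br$ be weakly decreasing of length $m$. We have $B_{(r_k)}=\Gamma^{r_k}U_a\otimes\Gamma^{n-r_k}W_b$. Since $a\ge n\ge s_k$, Lemma \ref{lem: divisors} gives surjections
$$
\Gamma^{r_k}U_{ka}\otimes\Gamma^{r_{k+1}}U_a\to\Gamma^{s_k}U_{ka}\otimes\Gamma^{r_{k+1}}U_{(k+1)a},\qquad 1\le k\le m-1.
$$
We compose these in increasing order of $k$, and the analogous maps for $W$ in decreasing order of $k$. This gives surjections
$$
\bigotimes_{k=1}^m\Gamma^{r_k}U_a\to\bigotimes_{k=1}^m\Gamma^{s_k}U_{ka},\qquad
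\bigotimes_{k=1}^m\Gamma^{n-r_k}W_b\to\bigotimes_{k=0}^{m-1}\Gamma^{s_k}W_{(m-k)b}.
$$
For $1\le k\le m-1$, the map $\Gamma^{s_k}U_{ka}\otimes\Gamma^{s_k}W_{(m-k)b}\to\Gamma^{s_k}T_{ka,(m-k)b}$ is surjective by Proposition \ref{prop: E}. By \eqref{eq: Br} and Lemma \ref{lem: words}, the composition of all these maps is the multiplication $B_{(r_1)}\otimes\cdots\otimes B_{(r_m)}\to B_\br$.
\end{proof}

\subsection{The Koszul property}

We express the bar complex of $B$ through ideal sheaves on a product. For the ideals of partial diagonals, this method was used by Inamdar--Mehta \cite{IM} and Bezrukavnikov \cite{Bez}.

\begin{definition}
For $\br=(r_1\ge\dots\ge r_m)$, let $\Pi_\br=P_{r_1}\times\cdots\times P_{r_m}$ and $\CL=\CO(a,b)^{\boxtimes m}$. For $1\le k\le m-1$, let $Z_k\subset\Pi_\br$ be the preimage of $Z_{r_k,r_{k+1}}\subset P_{r_k}\times P_{r_{k+1}}$. We denote by $Y_\br$ the scheme-theoretic intersection of the $Z_k$, with $Y_\br=P_{r_1}$ if $m=1$.
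\end{definition}

\begin{lemma}\label{lem: chain}
a) The derived tensor product of $\CO_{Z_1},\dots,\CO_{Z_{m-1}}$ is $\CO_{Y_\br}$. Moreover,
$$
Y_\br\simeq\P^{s_m}\times E^{(s_{m-1})}\times\cdots\times E^{(s_1)}\times\P^{s_0},
$$
and the projection to $P_{r_k}$ is
$$
(D_m,\dots,D_0)\mapsto\Bigl(D_m+\sum_{k\le l<m}x(D_l),\ \sum_{0<l<k}y(D_l)+D_0\Bigr).
$$

b) We have $H^0(Y_\br,\CL)=B_\br$ and $H^i(Y_\br,\CL)=0$ for $i\ge1$. If $\br\br'$ is weakly decreasing, then the product $B_\br\otimes B_{\br'}\to B_{\br\br'}$ is the restriction of sections to $Y_{\br\br'}\subset Y_\br\times Y_{\br'}$.
\end{lemma}

\begin{proof}
a) We first note that $Z_{r,r'}$ is flat over $P_r$. Indeed, it is the quotient by a finite group of $(\P^1)^{r'}\times E^{r-r'}\times(\P^1)^{n-r}$. This scheme is finite and flat over $(\P^1)^n$, hence over $P_r$. The invariants form a direct summand of the pushforward of its structure sheaf.

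Now we use induction on $m$, the case $m=1$ being clear. Let $\bar\br=(r_1,\dots,r_{m-1})$. By the previous paragraph, $Z_{m-1}$ is flat over $\Pi_{\bar\br}$. So $\CO_{Z_{m-1}}$ has no higher Tor with the pullback of $\CO_{Y_{\bar\br}}$, which proves the first claim.

The scheme $Y_\br$ is the fiber product of $Y_{\bar\br}$ and $Z_{r_{m-1},r_m}$ over $P_{r_{m-1}}$. We can write
$$
Y_{\bar\br}=\P^{r_{m-1}}\times Y',\qquad Z_{r_{m-1},r_m}=Y''\times\P^{n-r_{m-1}},
$$
where $Y'=E^{(s_{m-2})}\times\cdots\times E^{(s_1)}\times\P^{s_0}$ and $Y''=\P^{s_m}\times E^{(s_{m-1})}$. Their maps to $\P^{r_{m-1}}\times\P^{n-r_{m-1}}$ have the form $\mathrm{id}\times g$ and $f\times\mathrm{id}$. So the fiber product is $Y''\times Y'$, with the stated projections.

b) By part a), the restriction of $\CL$ to $Y_\br$ is the exterior product of $\CO(ma)$ on $\P^{s_m}$, of $\CO(la,(m-l)b)$ on each $E^{(s_l)}$, and of $\CO(mb)$ on $\P^{s_0}$. Its cohomology is as stated by \eqref{eq: cohomology E} and \eqref{eq: Br}.

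For the last claim, pull sections back from the symmetric powers to the Cartesian powers, listing the $n$ points in the order $D_m,\dots,D_0$. The section corresponding to an element of $B_\br$ becomes its trailing term, and restriction to $Y_{\br\br'}$ becomes multiplication place by place. Now apply Lemma \ref{lem: words}.
\end{proof}

\begin{proposition}\label{prop: Koszul}
If $a,b\ge n+1$, then $B$ is Koszul.
\end{proposition}

\begin{proof}
By Lemma \ref{lem: words}, the bar complex of $B$ in degree $m$ is a direct sum of complexes $C(\br)$ indexed by all words $\br\in\{0,\dots,n\}^m$. The summands of $C(\br)$ are the spaces $B_{\br^{(1)}}\otimes\cdots\otimes B_{\br^{(p)}}$, one for each way to cut $\br$ into nonempty consecutive blocks. We place such a summand in cohomological degree $m-p$. We must show that $C(\br)$ has no cohomology in positive degrees.

A nonzero summand has a cut at every position with $r_k<r_{k+1}$. So, up to signs, $C(\br)$ is the tensor product of the complexes attached to the maximal weakly decreasing blocks of $\br$. We may therefore assume that $\br$ is weakly decreasing.

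On $\Pi_\br$ consider the complex
$$
\mathcal{C}=\CL\otimes\bigotimes_{k=1}^{m-1}\left[\CO\to\CO_{Z_k}\right],
$$
where each bracket lies in degrees $0$ and $1$. Its summands are indexed by the subsets $I\subset\{1,\dots,m-1\}$. Cut $\br$ at the positions outside $I$. Then the summand indexed by $I$ is the restriction of $\CL$ to $Y_{\br^{(1)}}\times\cdots\times Y_{\br^{(p)}}$, and it lies in degree $|I|=m-p$. By Lemma \ref{lem: chain}(b), these sheaves have no higher cohomology, and their global sections form a complex isomorphic to $C(\br)$. Hence the cohomology of $C(\br)$ is the hypercohomology of $\mathcal C$.

By Lemma \ref{lem: chain}(a), applied to each block, the tensor products in $\mathcal C$ agree with the derived ones. So $\mathcal C$ is quasi-isomorphic to the derived tensor product of $\CL$ and the ideal sheaves of $Z_1,\dots,Z_{m-1}$. We replace each ideal sheaf by the resolution from Theorem \ref{thm: resolution}. The result is a bounded complex in nonpositive degrees, whose term in degree $-i$ is a sum of bundles
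$$
\CO(c-e),\qquad e\in\Z_{\ge0}^{2m},\ |e|=i,
$$
for a fixed vector $c\in\Z^{2m}$.

The factor $P_{r_k}$ is involved only in $Z_{k-1}$ and $Z_k$. So the two entries of $c$ on this factor are at least
$$
\min\{a,b\}-(s_{k-1}+1)-(s_k+1).
$$
Since $s_{k-1}+s_k\le n$ and $a,b\ge n+1$, all entries of $c$ are at least $-1$. Therefore $\nu(c-e)\le|e|$. By \eqref{eq: nu}, the term in degree $-i$ has no cohomology above degree $i$. It follows that the hypercohomology of $\mathcal C$ vanishes in positive degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: carpet}]
Combine Lemma \ref{lem: twist} with Propositions \ref{prop: generation} and \ref{prop: Koszul}.
\end{proof}

This also completes the proof of Theorem \ref{thm: main}.

\subsection{Hilbert functions}

It remains to prove the lower bound. Let $L$ be an ample line bundle of square $2d$ on a manifold $X$ of $\Kn$-type. By Kodaira vanishing and the Riemann--Roch formula of \cite[Lemma 5.1]{EGL},
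$$
h_m:=h^0(X,L^m)=\binom{m^2d+n+1}{n},\qquad m\ge1.
$$

\begin{proof}[Proof of Theorem \ref{thm: lower}]
If $(n,d)=(2,1)$, then $h_1=6$ and $h_3=66$, while $\Sym^3\C^6$ has dimension $56$. In all other cases $h_1\ge10$. Put $\rho(n,d)=h_2/h_1^2$. Projective normality would give $h_2\le\binom{h_1+1}{2}$, and hence $\rho(n,d)\le 11/20$. We show that this inequality fails.

First we vary $n$. We have
$$
\frac{\rho(n+1,d)}{\rho(n,d)}=\frac{(4d+n+2)(n+1)}{(d+n+2)^2}=1+\frac{(2d-1)(n+2)-d^2-4d}{(d+n+2)^2}.
$$
This is at least $1$ if $d=1$ and $n\ge3$, and also if $d\ge2$ and $n\ge2d$. Since $\rho(3,1)=56/100>11/20$, it remains to consider $\rho(2d,d)$ for $d\ge2$.

We have $\rho(4,2)=715/1225>11/20$ and
$$
\frac{\rho(2d+2,d+1)}{\rho(2d,d)}=\frac{(6d+2)(6d+3)(6d+5)(6d+7)(d+2)^2}{(4d+3)(4d+5)(3d+2)(3d+3)(3d+4)^2}.
$$
The numerator minus the denominator equals
$$
648d^5+2133d^4+1449d^3-1512d^2-2064d-600,
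$$
which is positive for $d\ge1$. So $\rho(2d,d)>11/20$ for all $d\ge 2$.
\end{proof}

\end{document}
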